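\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\local}{\mathsf{LOCAL}}
\newcommand{\Td}{T_{\mathrm{det}}}
\newcommand{\Tr}{T_{\mathrm{rand}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fM}{\mathcal{M}}
\newcommand{\tA}{\mathtt{A}}
\newcommand{\tB}{\mathtt{B}}
\newcommand{\tD}{\mathtt{D}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\ts}{\mathtt{s}}

\title{Local Optimization Problems on Cycles with Inputs:\\
Undecidability and a Polynomial Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

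\begin{document}
\maketitle

\begin{abstract}
We show that the distributed complexity of approximating a local optimization problem with inputs on directed cycles is undecidable. For every fixed rational ratio $\alpha>1$, no algorithm can tell the problems solvable in $O(1)$ rounds of the $\local$ model from those that need $\Omega(n)$ rounds. This answers a question of [Boudier et al.\ arXiv:2602.13046], who gave an efficient classification of problems without inputs.

We also study which complexities occur. For every rational $0<\rho\le 1$ there is a problem of complexity $\Theta(n^\rho)$. Below the polynomial range there is a gap: every randomized algorithm with $n^{o(1)}$ rounds can be replaced by a deterministic one with $O(\log^* n)$ rounds.

Thus the deterministic complexity of every problem is $O(1)$, $\Theta(\log^* n)$ or $n^{\Omega(1)}$. For min-max and max-min objectives the last class collapses to $\Theta(n)$, and membership in it is decidable.
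\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{local optimization problem} every node of a graph pays a cost that depends on the labels around it, and we want to optimize the sum of the costs or the worst of them. Minimum dominating set, maximum independent set and maximum cut are examples. Their versions with node weights from a finite set, or with forbidden nodes, are examples \emph{with inputs}. We study how many rounds of communication are needed to approximate such problems on directed cycles.

Cycles are the standard example of a graph class on which distributed complexity can be determined automatically. This is known for constraint problems with inputs, and for optimization problems without inputs. In both cases there are just three deterministic complexities. We show that neither statement survives when inputs and optimization are combined.

We first define the problems, then discuss earlier work, and then state our results, Theorems~\ref{thm:main} and~\ref{thm:classification}. The definition adds input labels to the setting of \cite{BKMSS}.

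\begin{definition}[Local optimization problems on directed cycles]\label{def:problem}
A \emph{local optimization problem} $\Pi$ consists of a finite input alphabet $\Sigma$, a finite output alphabet $\Gamma$, an integer $r\ge1$, a function
\[
c:(\Sigma\times\Gamma)^{r+1}\to\mathbb{Q}_{\ge0}\cup\{\bot\},
\]
and one of the objectives min-sum, max-sum, min-max and max-min.

An \emph{instance} is a directed cycle whose nodes are labeled by $\Sigma$. A labeling of the nodes by $\Gamma$ is \emph{feasible} if $c$ is different from $\bot$ on every window of $r+1$ consecutive nodes. Its \emph{value} is the sum, the maximum or the minimum of $c$ over all windows, as the objective prescribes. For $\alpha\ge1$, a feasible labeling is an \emph{$\alpha$-approximation} if its value is at most $\alpha\cdot\mathrm{OPT}$ when we minimize, and at least $\mathrm{OPT}/\alpha$ when we maximize.
\end{definition}

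We call min-sum and max-sum problems \emph{sum problems}, and the other two kinds \emph{bottleneck problems}.

\paragraph{Locally Checkable Problems}
If we only ask for a feasible labeling, we get the locally checkable labeling problems (LCLs) of Naor and Stockmeyer \cite{NS}. On cycles their complexity in the $\local$ model \cite{Linial} is $O(1)$, $\Theta(\log^*n)$ or $\Theta(n)$. Balliu et al.\ \cite{BBCORS} proved that one can decide which case occurs even in the presence of inputs, although the question is $\mathsf{PSPACE}$-hard. For LCLs, undecidability requires richer graphs, such as grids \cite{NS} or, by a recent preprint, trees \cite{Trees}. So do intermediate polynomial complexities, which appear on trees \cite{CP}.

\paragraph{Local Optimization}
The quality of an approximation cannot be checked locally, so the theory of LCLs does not apply to it. Nevertheless, Boudier, Kuhn, Modanese, Stimpert and Suomela \cite{BKMSS} classified all local optimization problems on directed cycles \emph{without inputs}. For every constant ratio the deterministic and the randomized complexity are $O(1)$, $\Theta(\log^*n)$ or $\Theta(n)$, and they can be computed efficiently from the description of the problem. They asked whether the complexity remains decidable for problems with inputs.

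Intermediate complexities on cycles were recently found by Nir and Peleg \cite{NP} for near-equitable colorings. There, the exponent is a parameter of a global constraint on the sizes of the color classes. In our setting the only global requirement is a fixed approximation ratio.

\paragraph{Weighted Automata}
A sum problem on cycles can be viewed as a finite automaton with weights on its transitions. The instance is a cyclic word and a feasible labeling is a closed run. Comparing such automata is undecidable by a theorem of Krob \cite{Krob}. The proof by Almagor, Boker and Kupferman \cite{ABK} lets a run profit from an error in a written computation of a counter machine, and we use this idea. The additional difficulty for us is that the run has to be produced by nodes that may see neither a whole configuration nor the beginning of the computation.

\subsection{Our Contribution}

Our first theorem answers the question of \cite{BKMSS} in the negative. The complexity measures are defined in Section~\ref{sec:def}.

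\begin{theorem}\label{thm:main}
Fix a rational $\alpha>1$ and one of the objectives min-sum and max-sum. For $\alpha$-approximation on directed cycles with inputs the following holds.
\begin{enumerate}
\item It is undecidable whether a given problem has complexity $O(1)$ or $\Theta(n)$, even if we are promised that one of these is both its deterministic and its randomized complexity.
\item For every rational $0<\rho\le1$ there is a problem whose deterministic and randomized complexities are $\Theta(n^\rho)$.
\end{enumerate}
\end{theorem}

As the problems can simulate arbitrary computations, one might expect complexities such as $\Theta(\log n)$ as well. Our second theorem rules them out.

\begin{theorem}[Classes of local optimization problems with inputs]\label{thm:classification}
Let $\Pi$ be a local optimization problem and let $\alpha\ge1$ be rational. Exactly one of the following holds for the $\alpha$-approximation of $\Pi$ on directed cycles.
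\begin{itemize}
\item[(A)] The deterministic complexity is $O(1)$.
\item[(B)] The deterministic complexity is $\Theta(\log^*n)$.
\item[(C)] The deterministic and randomized complexities are $\Omega(n^\varepsilon)$ for some $\varepsilon>0$.
\end{itemize}
Moreover, for bottleneck problems both complexities in (C) are $\Theta(n)$, and it is decidable whether (C) holds.
\end{theorem}

\paragraph{Speedup Perspective}
Theorem~\ref{thm:classification} is a speedup and a derandomization result. Its proof follows the scheme developed for LCLs in \cite{CKP,CP,BBCORS}: cut the cycle into blocks, replace each block by a representative of its \emph{type}, and simulate the given algorithm on the representatives. For an LCL one may take as the type the relation recording which labels at the two ends of the block can be joined, as in \cite{GR}, and there are finitely many types. For sum problems the type has to record costs too. There are then infinitely many types, and the gap comes from their polynomial growth.

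We remove randomness by the method of conditional expectations, which was used for general $\local$ algorithms in \cite{GHK}. The gap between (A) and (B) adapts the Ramsey arguments of \cite{NS,CHW}. Throughout, we have to avoid any loss in the ratio $\alpha$.

\section{Warm-up: A Problem of Complexity $\Theta(\sqrt n)$}\label{sec:warmup}

We describe informally the simplest case of our construction. Forget about approximation for a moment. Let the weights be integers of either sign, and ask for a labeling of total weight at most zero.

The input consists of blocks of the letter $\ta$, divided by commas and by \emph{reset} letters of several kinds. After a reset, the blocks are supposed to have lengths $0,1,2,\dots$ until the next reset. Each reset has weight $1$, and there are two ways to earn this unit back.
\begin{enumerate}
\item We can \emph{challenge} two consecutive blocks of lengths $x$ and $y$. This has weight $y-x-1$ or $x+1-y$, as we prefer. It is profitable exactly when the input contains an error at this place.
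\item We can \emph{announce} a reset by writing its kind on every node of the preceding block.
\end{enumerate}

In a cycle of length $n$, a correct sequence only reaches blocks of length $O(\sqrt n)$. Hence, after each reset, we meet either an error or the next reset while the blocks are still that short, and $O(\sqrt n)$ rounds are enough. Conversely, let the whole cycle be one correct sequence. Then no challenge is profitable, and the kind of the reset has to travel through a block of length $\Omega(\sqrt n)$.

To obtain an approximation problem, we scale the weights down, add $\alpha$ to all of them, and allow one more solution that costs $1$ per node. The requirement ``weight at most zero'' becomes ``cost at most $\alpha\cdot\mathrm{OPT}$''. One kind of reset forbids the extra solution, so a fast algorithm cannot rely on it.

\section{Intuition for the Gap}\label{sec:intuition}

We may replace the sequence $0,1,2,\dots$ by the computation of any counter machine. The complexity is then the size of the largest configuration among the first $n$ letters. A machine whose counters are bounded by $L$ has only polynomially many configurations in $L$. So this size is either bounded or $n^{\Omega(1)}$.

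The same count applies to an arbitrary sum problem. All that matters about an input block of length $L$ is the matrix of optimal costs between the labels at its two ends, and there are polynomially many such matrices. Suppose that an algorithm sees only these matrices and a bounded amount of symmetry breaking. If it fails somewhere, then it fails on a periodic input whose period is polynomial in $L$.

We build such an algorithm from a given algorithm for cycles of length $N$ that has about $L$ rounds. If $L$ is a small power of $N$, the bad period fits into the cycle many times. The losses add up, and they contradict the correctness of the given algorithm.

\section{Definitions and Complexity Measures}\label{sec:def}

We write $\N=\{0,1,2,\dots\}$ and $|x|=\sum_j|x_j|$ for an integer vector $x$. We think of the input of a node as written on its outgoing edge. Thus an instance is a cyclic word, and the outputs sit between its letters.

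\begin{definition}[Local algorithms]
A \emph{$T$-round algorithm for $n$-cycles} computes the output of a node $v$ from the data at the nodes $v-T,\dots,v+T$, which we call the \emph{view} of $v$. In a \emph{deterministic} algorithm the data are the inputs and distinct identifiers from $\{1,\dots,n^3\}$. In a \emph{randomized} algorithm they are the inputs and independent infinite strings of random bits.

On every instance of length $n$ that has a feasible labeling, the output has to be an $\alpha$-approximation. This is required for all identifiers in the deterministic case, and with probability at least $1-1/n$ in the randomized case.
\end{definition}

\begin{definition}[Complexity]
Let $\Td(n)$ and $\Tr(n)$ be the least $T$ for which such an algorithm exists. The \emph{deterministic complexity} is $\max_{m\le n}\Td(m)$, and the \emph{randomized complexity} is $\max_{m\le n}\Tr(m)$.
\end{definition}

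Random identifiers are distinct with probability at least $1-1/n$, so $\Tr(n)\le\Td(n)\le n$. We use the following standard consequence of the algorithm of Cole and Vishkin \cite{CV}.

\begin{fact}\label{fact:cuts}
Fix $L\ge2$. On all sufficiently long directed cycles one can, deterministically and in $O(\log^*n)$ rounds, select nodes called \emph{cuts} so that consecutive cuts have distance $L$ or $L+1$, and color the cuts by $\{1,2,3\}$ so that consecutive cuts have different colors.
\end{fact}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:construction}

\subsection{Affine Systems}

It is convenient to use a machine model with neither states nor tests.

\begin{definition}[Affine system]
An \emph{affine system} is a finite family $F=(F_e)_{e\in E}$ of maps $\Z^d\to\Z^d$ of the form
\[
F_e(x)_j=v^e_j+\sum_{i=1}^d m^e_{ji}x_i
\]
with integer coefficients. A rule $e$ is \emph{applicable} to $x$ if $F_e(x)\in\N^d$. The \emph{run} starts at $x^0=0$. We require that at most one rule is applicable to each vector $x^t$ of the run. If $e$ is applicable, then $x^{t+1}=F_e(x^t)$, and if no rule is applicable, the run ends. We put
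\[
n_t=\sum_{i=0}^t(|x^i|+1)\qquad\text{and}\qquad S_F(n)=\max\{|x^t|:n_t\le n\}.
\]
\end{definition}

Both parts of Theorem~\ref{thm:main} follow from the next statement.

\begin{theorem}\label{thm:realization}
Given an affine system $F$ and a rational $\alpha>1$, one can compute a min-sum problem and a max-sum problem for whose $\alpha$-approximation
\[
\Td(n)=O(S_F(n)+1)\qquad\text{and}\qquad \Tr(n_t)\ge|x^t|/2\quad\text{whenever }n_t\ge4.
\]
In particular, both complexities are $O(1)$ if $S_F$ is bounded, and $\Theta(S_F(n))$ otherwise.
\end{theorem}

\subsection{Blocks and Challenges}

The input alphabet consists of \emph{counter letters} $\ta_1,\dots,\ta_d$, the rules $e\in E$, and three \emph{resets} $\ts_0,\ts_1,\ts_2$. Rules and resets are called \emph{separators}.

\begin{definition}[Block]
A \emph{block} is the possibly empty word of counter letters between two consecutive separators. A block with $m$ letters has $m+1$ nodes. Its \emph{content} is the vector in $\N^d$ that counts the letters $\ta_1,\dots,\ta_d$ in it. Its \emph{prediction} is $0$ if it follows a reset, and $F_e(x)$ if it follows a rule $e$ and the preceding block has content $x$.
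\end{definition}

We define an automaton with integer weights. Its states are
\[
*,\qquad \tD_b,\qquad \tA(e,j,\delta),\qquad \tB(j,\delta),
\]
where $b\in\{0,1,2\}$, $e\in E$, $1\le j\le d$ and $\delta\in\{+1,-1\}$. The states $*$, $\tD_b$ and $\tA(e,j,\delta)$ are \emph{opening}. The states $*$ and $\tB(j,\delta)$ are \emph{closing}. The transitions are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|l}
letter & from & to & weight\\ \hline
$\ta_i$ & $*$ or $\tD_b$ & the same state & $0$\\
$\ta_i$ & $\tA(e,j,\delta)$ & the same state & $-\delta m^e_{ji}$\\
$\ta_i$ & $\tB(j,\delta)$ & the same state & $\delta$ if $i=j$, else $0$\\
$\ta_i$ & $\tB(j,-1)$ & $*$ & $0$\\ \hline
$e$ & $\tA(e,j,\delta)$ & $\tB(j,\delta)$ & $-\delta v^e_j$\\
$e$ & any closing state & any opening state & $0$\\ \hline
$\ts_b$ & any closing state & any opening state or $\tB(j,-1)$ & $1$\\
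$\ts_b$ & $\tD_b$ & any opening state or $\tB(j,-1)$ & $0$
\end{tabular}
\end{center}
A labeling of the nodes by states is \emph{legal} if every edge is a transition. Its \emph{weight} is the sum of the weights of these transitions.

Consider a legal labeling of a word with at least one separator. A reset $\ts_b$ is \emph{announced} if all nodes of the preceding block are labeled $\tD_b$. A block is \emph{challenged} if its first node has a label $\tB(j,\delta)$. In this case the nodes with that label span a prefix of the block, and the prefix is the whole block if $\delta=+1$. If this prefix has content $y$ and the block has prediction $z$, then the \emph{weight of the challenge} is $\delta(y_j-z_j)$.

\begin{claim}\label{cl:weight}
The weight of such a labeling is the number of unannounced resets plus the sum of the weights of all challenges.
\end{claim}
\begin{proof}
A label $\tD_b$ or $\tA(e,j,\delta)$ that appears in a block fills that block. So a reset has weight $0$ if it is announced and $1$ otherwise. A block labeled $\tA(e,j,\delta)$ is followed by the letter $e$ and by a block challenged with $\tB(j,\delta)$. If its content is $x$, then together with this letter $e$ it contributes $-\delta F_e(x)_j=-\delta z_j$. Every challenged block either arises in this way, or follows a reset and has $z=0$. Its own letters contribute $\delta y_j$. All other transitions have weight $0$.
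\end{proof}

\paragraph{The optimization problems}
Let $W\ge1$ be the largest absolute value of a weight, and let $\eta=\min(1,\alpha-1)/W$. The output alphabet consists of the states and one more label $\diamond$. We take $r=1$ and define $c$ on an edge by the following table. In all other cases $c=\bot$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
edge & min-sum & max-sum\\ \hline
a transition of weight $\omega$ & $\alpha+\eta\omega$ & $1-\eta\omega$\\
both ends labeled $\diamond$, letter different from $\ts_2$ & $1$ & $\alpha$
\end{tabular}
\end{center}
Thus a feasible labeling is either legal or constantly $\diamond$, and the latter is feasible exactly when the input does not contain $\ts_2$. The constant labeling $*$ is always feasible.

\begin{claim}\label{cl:budget}
In both problems, every legal labeling of weight at most $0$ is an $\alpha$-approximation. If the input does not contain $\ts_2$, then every legal $\alpha$-approximation has weight at most $0$.
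\end{claim}
\begin{proof}
In the min-sum problem all values of $c$ are at least $1$. Hence $\mathrm{OPT}\ge n$, with equality in the absence of $\ts_2$. A legal labeling has value at most $\alpha n$ if and only if its weight is at most $0$. In the max-sum problem all values of $c$ lie in $[0,\alpha]$. Hence $\mathrm{OPT}\le\alpha n$, with equality in the absence of $\ts_2$. A legal labeling has value at least $n$ if and only if its weight is at most $0$.
\end{proof}

\subsection{Short Blocks Imply a Fast Algorithm}

A node cannot tell whether a nearby error is the first one after a reset, as the reset may be far away. We therefore challenge every error that directly follows a locally correct block.

\begin{claim}\label{cl:upper}
We have $\Td(n)=O(S_F(n)+1)$.
\end{claim}
\begin{proof}
Put $S=S_F(n)$ and call a block \emph{short} if it has at most $S$ letters. A block is
\begin{itemize}
\item \emph{sound} if it is short, its content equals its prediction, and either it follows a reset or the preceding block is short;
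\item \emph{faulty} if its content differs from its prediction, and either it follows a reset or the preceding block is sound.
\end{itemize}
No block is both sound and faulty.

\paragraph{The labeling}
Consider a faulty block with content $y$ and prediction $z$. If $y\le z$ in every coordinate, take the least $j$ with $y_j<z_j$, put $\delta=+1$, and label the whole block by $\tB(j,\delta)$. Otherwise take the shortest, possibly empty, prefix whose content exceeds $z$ in some coordinate. Let $j$ be the least such coordinate, put $\delta=-1$, and label the nodes of this prefix by $\tB(j,\delta)$. In both cases, if the block follows a rule $e$, label the preceding block, which is sound, by $\tA(e,j,\delta)$.

Next, label by $\tD_b$ every sound block that is followed by $\ts_b$. All remaining nodes get $*$. A sound block is followed by only one separator, so no node gets two labels.

\paragraph{Locality}
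Soundness of a block can be checked from any of its nodes in $O(S+1)$ rounds. The prediction $z$ of a faulty block is $0$ or is computed from a short block, so $|z|=O(S+1)$. The part labeled $\tB(j,\delta)$ has at most $|z|+1$ letters. It can be found, together with the fact that the block is faulty, by reading at most $|z|+1$ letters after the separator. So every node finds its label in $O(S+1)$ rounds.

\paragraph{Correctness}
Inside blocks all edges are transitions. At a rule $e$ followed by a faulty block, we use the transition from $\tA(e,j,\delta)$ to $\tB(j,\delta)$. At any other rule the left label is closing and the right label is opening. At a reset $\ts_b$ the left label is closing or $\tD_b$. The right label is opening or of the form $\tB(j,-1)$, because a faulty block with prediction $0$ has $\delta=-1$. Hence the labeling is legal. By construction every challenge has weight at most $-1$.

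If there is no separator, the weight is $0$. Otherwise, by Claim~\ref{cl:weight}, it is enough to show that every segment between two consecutive resets contains a faulty block or ends with a sound block. (If there is one reset, the segment goes once around the cycle.)

Suppose that a segment contains no faulty block. We show by induction that its block number $t$, counted from $0$, is sound and has content $x^t$. Block $0$ is not faulty, so it is empty and sound. Suppose that the statement holds for block $t$, and that this block is followed by a rule $e$. Block $t+1$ is not faulty, so its content is $F_e(x^t)$. This vector lies in $\N^d$, so $e$ is applicable and the content is $x^{t+1}$. The blocks $0,\dots,t+1$, each with the separator before it, occupy $n_{t+1}$ different edges. Thus $n_{t+1}\le n$, the block is short, and it is sound.

The weight is therefore at most $0$, and Claim~\ref{cl:budget} applies.
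\end{proof}

\subsection{Long Blocks Imply a Lower Bound}

The next claim finishes the proof of Theorem~\ref{thm:realization}.

\begin{claim}\label{cl:lower}
If $n_t\ge4$, then $\Tr(n_t)\ge|x^t|/2$.
\end{claim}
\begin{proof}
Let $u_i$ be a word with content $x^i$, and let $e_i$ be the rule leading from $x^{i-1}$ to $x^i$. For $b\in\{0,1,2\}$ consider the cyclic word
\[
w_b=\ts_b\,u_0\,e_1\,u_1\cdots e_t\,u_t
\]
of length $n_t$. Every block in it has content equal to its prediction. So every challenge has nonnegative weight. By Claim~\ref{cl:weight}, a legal labeling of weight at most $0$ announces the reset, that is, it labels all nodes of $u_t$ by $\tD_b$.

Let $v$ be the node of $u_t$ that comes after $\lfloor|x^t|/2\rfloor$ of its letters. By Claim~\ref{cl:budget}, an $\alpha$-approximation gives $v$ a label from $\{\tD_0,\diamond\}$ on $w_0$, and a label from $\{\tD_1,\diamond\}$ on $w_1$. On $w_2$ it gives $v$ a label different from $\diamond$. No label satisfies all three conditions.

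If $T<|x^t|/2$, then the view of $v$ does not contain the reset, and its output has the same distribution on the three instances. On one of them the algorithm fails with probability at least $1/3>1/n_t$.
\end{proof}

\subsection{Undecidability and Exponents}

Affine systems can express guards. To allow a rule only when $f(x)\ge0$, for an affine function $f$, add a new coordinate that no rule reads. This rule sets it to $f(x)$, and all other rules set it to $0$. An equality is a pair of inequalities. A variable that should start at $1$ and stay positive is stored decreased by $1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1.) It is undecidable whether a deterministic two-counter machine halts when started with empty counters \cite{Minsky}. Given such a machine, use one variable for each counter and one for the number of the current instruction, which is initially $0$. Each branch of each instruction becomes a rule, guarded by the instruction number and by the outcome of the zero test, if there is one. The halting instruction has no rule. Add a variable $z$ that every rule replaces by $2z+1$.

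If the machine halts, then the run is finite and $S_F$ is bounded. Otherwise $|x^t|=2^t+O(t+1)$, so $n_t=\Theta(2^t)$ and $S_F(n)=\Theta(n)$. By Theorem~\ref{thm:realization}, both complexities are $O(1)$ in the first case and $\Theta(n)$ in the second.

(2.) Let $\rho=p/q$ with integers $1\le p\le q$, and put $h=q-p$. We use variables $m$ and $z$, which start at $1$, and digits $y_1,\dots,y_h$, which start at $0$. The rules count in base $m$.
\begin{itemize}
\item For $1\le j\le h$: if $y_i=m-1$ for all $i<j$ and $y_j\le m-2$, then set $y_i$ to $0$ for all $i<j$ and increase $y_j$ by $1$.
\item If $y_i=m-1$ for all $i$, then set all digits to $0$, replace $m$ by $2m$, and replace $z$ by $2^pz$.
\end{itemize}
At every step exactly one rule is applicable. The run splits into phases, and in phase $i$ we have $m=2^i$ and $z=2^{ip}$. For $i\ge1$ this phase consists of $2^{ih}$ vectors, each of size $\Theta(2^{ip})$, including the coordinates used for guards. So it contributes $\Theta(2^{iq})$ to the sums $n_t$. If the last $t$ with $n_t\le n$ lies in phase $i$, then $n=\Theta(2^{iq})$ and $S_F(n)=\Theta(2^{ip})=\Theta(n^\rho)$. Apply Theorem~\ref{thm:realization}.
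\end{proof}

\section{Proof of Theorem~\ref{thm:classification}}\label{sec:gap}

\subsection{Normal Form}\label{sec:normal}

We first move the costs to edges. As the new output of a node $v$, take the sequence of input-output pairs at $v-r,\dots,v-1$. An edge with letter $\sigma$ from a label $a$ to a label $b$ is allowed if $b$ arises from $a$ by deleting the first pair and appending a pair $(\sigma,\gamma)$, and $c$ is not $\bot$ on $a$ followed by $(\sigma,\gamma)$. The cost of the edge is this value of $c$. Feasible labelings of the two problems are in a bijection that preserves values and can be computed in both directions in $O(1)$ rounds.

If we minimize, put $\beta=\alpha$. If we maximize, change the signs of all costs and put $\beta=1/\alpha$. Finally, multiply the costs by a positive integer to clear denominators. We arrive at the following form, which we use for the rest of the paper.

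\begin{definition}[Normal form]
A problem in \emph{normal form} is given by a function $c:\Gamma\times\Sigma\times\Gamma\to\Z\cup\{\infty\}$ and a rational $\beta>0$ such that all finite values of $\beta c$ are integers. The value $\val(\lambda)$ of a labeling $\lambda$ is the sum of its edge costs for a sum problem, and their maximum for a bottleneck problem. A labeling $\lambda$ is an $\alpha$-approximation if $\val(\lambda)$ is finite and $\val(\lambda)\le\beta\val(\mu)$ for every feasible $\mu$.
\end{definition}

Put $g=|\Gamma|$, and let $C\ge1$ bound the finite values of $|c|$ and $|\beta c|$. Unless we say otherwise, implicit constants depend only on $c$ and $\beta$. Let $H$ be the directed multigraph on $\Gamma$ with an edge from $a$ to $b$, marked $\sigma$, whenever $c(a,\sigma,b)<\infty$. Let $H_\theta$ be its subgraph of edges of cost at most $\theta$. A closed walk in $H$ describes an instance together with a feasible labeling.

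\begin{claim}[Padding]\label{cl:padding}
There is a constant $K$ with the following property. Let $H'$ be $H$ or one of the graphs $H_\theta$, and suppose that $H'$ has a closed walk of length $\ell\ge1$ at a vertex $a$. If $N\ge\ell+K$ is a multiple of $g!$, then $H'$ has a closed walk of length $N-\ell$ at $a$.
\end{claim}
\begin{proof}
The lengths of closed walks at $a$ are closed under addition, so they include all large multiples of their greatest common divisor $p$. The vertex $a$ lies on a simple cycle, hence $p\le g$. So $p$ divides both $N$ and $\ell$. There are only finitely many choices of $H'$ and $a$.
\end{proof}

\subsection{Subpolynomial Implies $O(\log^*n)$}

\begin{theorem}\label{thm:speedup}
Consider a sum problem and put $\varepsilon=1/(16g^2+3)$. If $\Tr(N)\le N^\varepsilon$ for one sufficiently large multiple $N$ of $g!$, then $\Td(n)=O(\log^*n)$, with a constant that may depend on $N$.
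\end{theorem}
\begin{proof}
Let $\fA$ be a randomized algorithm for $N$-cycles with $T\le N^\varepsilon$ rounds, and put $L=2T+2$. In this proof a \emph{block} is any input word of length $L$ or $L+1$.

\paragraph{Types}
The \emph{type} of a block $u$ is the $\Gamma\times\Gamma$ matrix $\tau$ in which $\tau(a,b)$ is the least cost of a walk from $a$ to $b$ in $H$ that reads $u$, or $\infty$ if there is no such walk. Its finite entries are integers of absolute value at most $C|u|$. So the number $J$ of types satisfies
\begin{equation}\label{eq:types}
J\le(2C(L+1)+2)^{g^2}=O(L^{g^2}).
\end{equation}
Fix a block $u_\tau$ of each type $\tau$. A cyclic sequence of types $(\tau_i)$ is \emph{feasible} if there are labels $\mu_i$ with $\tau_i(\mu_i,\mu_{i+1})<\infty$ for all $i$.

Suppose that an $N$-cycle contains $u_\tau u_{\tau'}$. The node between the two blocks sees no letter outside them. Hence its output under $\fA$ has a distribution $P_{\tau,\tau'}$ that depends only on the two types. Call a label \emph{heavy} for $(\tau,\tau')$ if its probability is greater than $N^{-1/2}$. The other labels have total probability at most $gN^{-1/2}<1$. Let $Q_{\tau,\tau'}$ be $P_{\tau,\tau'}$ conditioned on the heavy labels. The total variation distance of the two distributions is at most $gN^{-1/2}$.

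\begin{claim}\label{cl:heavy}
Let $\tau^-,\tau,\tau^+$ be consecutive in a feasible sequence. If $a$ is heavy for $(\tau^-,\tau)$ and $b$ is heavy for $(\tau,\tau^+)$, then $\tau(a,b)<\infty$.
\end{claim}
\begin{proof}
The word $u_{\tau^-}u_\tau u_{\tau^+}$ is read by a walk that lies in one strongly connected component of $H$. Close this walk with at most $g$ edges and apply Claim~\ref{cl:padding}. We get an $N$-cycle that contains the word and has a feasible labeling. The views of the two ends of $u_\tau$ are disjoint, so $\fA$ labels them $a$ and $b$ with probability greater than $1/N$. Hence some feasible labeling does so.
\end{proof}

For a feasible sequence we may therefore define the finite numbers
\[
E_i=\E\,\tau_i(Y_i,Y_{i+1}),
\]
where the $Y_i$ are independent and $Y_i$ has distribution $Q_{\tau_{i-1},\tau_i}$.

\paragraph{The deterministic algorithm}
We define an algorithm $\fB$ for all sufficiently long cycles. Shorter cycles are solved by brute force. Apply Fact~\ref{fact:cuts} and number the blocks so that cut $i$ lies between blocks $i-1$ and $i$. Let $\tau_i$ be the type of block $i$, let $\kappa_i$ be the color of cut $i$, and put $z_i=(\tau_i,\kappa_i)$. We may assume that the instance has a feasible labeling, so that $(\tau_i)$ is feasible.

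We fix values $\lambda_i$ of the variables $Y_i$ in three steps, one for each color. When its color comes, cut $i$ takes the heavy label $a$ that minimizes
\[
\E\bigl[\tau_{i-1}(Y_{i-1},a)+\tau_i(a,Y_{i+1})\bigr],
\]
where variables fixed in earlier steps have their fixed values. Ties are broken by a fixed order of $\Gamma$. No block has both ends fixed in the same step. So the expectation of $\sum_i\tau_i(Y_i,Y_{i+1})$ does not increase in any step, and we end with
\begin{equation}\label{eq:condexp}
\sum_i\tau_i(\lambda_i,\lambda_{i+1})\le\sum_iE_i.
\end{equation}
Finally, every block is labeled optimally, given the labels of its ends. This takes $O(\log^*n)$ rounds in total. The output is feasible by Claim~\ref{cl:heavy}, and its value is the left side of \eqref{eq:condexp}.

The choice at cut $i$ depends only on $z_{i-2},\dots,z_{i+1}$ and on earlier choices at the cuts $i\pm1$. As there are three steps, $\lambda_i$ is a fixed function of $(z_{i-4},\dots,z_{i+3})$. Note that this procedure and \eqref{eq:condexp} make sense for every properly colored feasible sequence of types.

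\paragraph{A counterexample with a short period}
Suppose that on some instance $\fB$ does not output an $\alpha$-approximation. Let $\mu_i$ be the label of cut $i$ in an optimal labeling. Since $\beta>0$, we have
\begin{equation}\label{eq:excess}
\sum_i\bigl(\tau_i(\lambda_i,\lambda_{i+1})-\beta\tau_i(\mu_i,\mu_{i+1})\bigr)>0.
\end{equation}
Put $\xi_i=(z_{i-4},\dots,z_{i+3},\mu_i)$. Term $i$ of \eqref{eq:excess} is an integer determined by $(\xi_i,\xi_{i+1})$. The sequence $(\xi_i)$ is a closed walk on a set of at most $g(3J)^8$ elements. Split it into simple cycles. On one of them, say of length $m\le g(3J)^8$, the terms add up to at least $1$.

Consecutive windows on this cycle overlap consistently. So, when repeated, the cycle spells an $m$-periodic sequence, which we again denote $(\tau_i,\kappa_i,\mu_i)$. It is properly colored and feasible, and its windows are the elements of the cycle. In particular, the procedure above assigns to it the labels $\lambda_i$ that appear in the corresponding terms of \eqref{eq:excess}. Apply \eqref{eq:condexp} to a cyclic sequence made of many periods and divide by their number. We obtain
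\begin{equation}\label{eq:period}
\sum_{i=1}^mE_i\ge\beta V+1,\qquad\text{where }V=\sum_{i=1}^m\tau_i(\mu_i,\mu_{i+1}).
\end{equation}
Let $u=u_{\tau_1}\cdots u_{\tau_m}$ and $\ell=|u|$. This word is read by a closed walk of cost $V$, so $|\beta V|\le C\ell$. By \eqref{eq:types} and the choice of $\varepsilon$,
\begin{equation}\label{eq:short}
\ell=O(L^{8g^2+1})=O\bigl(N^{(8g^2+1)/(16g^2+3)}\bigr)=o(\sqrt N).
\end{equation}

\paragraph{Back to the randomized algorithm}
Put $k=\lfloor(N-K)/\ell\rfloor$, so that $k\ge N/(2\ell)$. By Claim~\ref{cl:padding}, there is an $N$-cycle $u^kw$ with $|w|<K+\ell$ and a feasible labeling $\mu$ of it with
\[
\beta\val(\mu)\le k\beta V+C(K+\ell).
\]
Run $\fA$ on this cycle. Call a block \emph{inner} if it lies in one of the copies $2,\dots,k-1$ of $u$. Let $Z$ be the sum, over all inner blocks, of $\tau(a,b)$, where $\tau$ is the type of the block and $a,b$ are the outputs at its ends. In this sum we replace infinite terms by $0$. Then $|Z|\le CN$ always.

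If $\fA$ succeeds, then no term was replaced and $Z$ is at most the cost of its output on the inner blocks. Fewer than $3\ell+K$ edges lie outside these blocks, and so $Z\le k\beta V+C(4\ell+2K)$. If $\fA$ fails, we still have $Z\le k\beta V+2CN$. As this happens with probability at most $1/N$,
\[
\E Z\le k\beta V+O(\ell).
\]

On the other hand, the outputs at the two ends of an inner block $u_{\tau_i}$ are independent, with distributions $P_{\tau_{i-1},\tau_i}$ and $P_{\tau_i,\tau_{i+1}}$. Their joint distribution is within total variation distance $2gN^{-1/2}$ of that of $(Y_i,Y_{i+1})$. So the expectation of the term of this block differs from $E_i$ by at most $4Cg|u_{\tau_i}|N^{-1/2}$. Summing and using \eqref{eq:period}, we get
\[
\E Z\ge(k-2)(\beta V+1)-4Cg\sqrt N.
\]
The two estimates and $|\beta V|\le C\ell$ give $k=O(\ell+\sqrt N)=O(\sqrt N)$. For large $N$ this contradicts $k\ge N/(2\ell)$ and \eqref{eq:short}. Hence $\fB$ is correct.
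\end{proof}

\subsection{Decidability for Bottleneck Problems}

For a bottleneck problem, the \emph{type} of a nonempty word $u$ is the matrix $\tau$ in which $\tau(a,b)$ is the least $\theta$ such that some walk from $a$ to $b$ in $H_\theta$ reads $u$, or $\infty$ if there is none. The type of a concatenation is determined by the types of its parts. So the types form a finite semigroup $\fM$, which can be computed.

A type is \emph{long} if it is the type of a word with more than $|\fM|$ letters. The long types can be computed too. Such a word has two nonempty prefixes of the same type, and repeating the factor between them does not change its type. Hence there is a constant $K'$ such that, for every $L$, every long type has a representative whose length is between $L$ and $L+K'$.

Let $\theta$ be a finite value of $c$. A triple $(\tau^-,\tau,\tau^+)$ of long types is \emph{$\theta$-admissible} if there are labels $a,b$ such that $(\tau^-\tau\tau^+)(a,b)\le\theta$ and $a$ is reachable from $b$ in $H_\theta$.

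\begin{definition}[Cut rule]
A \emph{cut rule} is a map $\phi$ from pairs of long types to $\Gamma$ such that
\[
\tau\bigl(\phi(\tau^-,\tau),\phi(\tau,\tau^+)\bigr)\le\beta\theta
\]
for every finite value $\theta$ of $c$ and every $\theta$-admissible triple $(\tau^-,\tau,\tau^+)$.
\end{definition}

The existence of a cut rule can be decided by trying all maps.

\begin{claim}\label{cl:bottleneck}
If a cut rule exists, then $\Td(n)=O(\log^*n)$. Otherwise $\Tr(N)>N/10$ for all sufficiently large multiples $N$ of $g!$.
\end{claim}
\begin{proof}
Let $\phi$ be a cut rule. Apply Fact~\ref{fact:cuts} with $L=|\fM|+1$, label each cut by the value of $\phi$ on the types of the two adjacent blocks, and label each block optimally. If the optimum of the instance is $\theta$, then every triple of consecutive types is $\theta$-admissible. So the output has value at most $\beta\theta$.

Conversely, let $N$ be a large multiple of $g!$ and let $\fA$ be a randomized algorithm for $N$-cycles with $T\le N/10$ rounds. Choose representatives $u_\tau$ of the long types with lengths between $2T+2$ and $2T+2+K'$. Let $\phi(\tau,\tau')$ be a most likely output of $\fA$ at the node between $u_\tau$ and $u_{\tau'}$.

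Take a $\theta$-admissible triple. The word $u_{\tau^-}u_\tau u_{\tau^+}$ is read by a part of a closed walk in $H_\theta$ of length at most $6N/10+O(1)$. By Claim~\ref{cl:padding}, it appears in an $N$-cycle whose optimum is at most $\theta$. The views of the two ends of $u_\tau$ are disjoint. So $\fA$ labels them $\phi(\tau^-,\tau)$ and $\phi(\tau,\tau^+)$ with probability at least $g^{-2}>1/N$. Hence some labeling of value at most $\beta\theta$ does so. This shows that $\phi$ is a cut rule.
\end{proof}

\subsection{The Three Classes}

The last ingredient separates (A) from (B). We prove it in Appendix~\ref{app:ramsey}.

\begin{theorem}\label{thm:ramsey}
For every problem in normal form there is $c_0>0$ such that, if $\Td(N)\le c_0\log^*N$ for one sufficiently large multiple $N$ of $g!$, then $\Td$ is bounded.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The three cases exclude each other. Suppose that $\Td(n)=O(\log^*n)$. By Theorem~\ref{thm:ramsey}, either (A) holds, or $\Td(N)>c_0\log^*N$ for all large multiples $N$ of $g!$, and then (B) holds.

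Suppose now that $\Td(n)$ is not $O(\log^*n)$. For a sum problem, Theorem~\ref{thm:speedup} gives $\Tr(N)>N^\varepsilon$ for all large multiples $N$ of $g!$, so (C) holds. For a bottleneck problem, Claim~\ref{cl:bottleneck} shows that there is no cut rule and that both complexities are $\Theta(n)$. In particular, a bottleneck problem is in (C) exactly when it has no cut rule, and this is decidable.
\end{proof}

\section{Open Problems}

Our results leave the following questions open.
\begin{enumerate}
\item Theorem~\ref{thm:main} needs $\alpha>1$. Is the complexity of \emph{exact} optimization decidable for sum problems with inputs?
\item Our lower bound uses that the ratio has to be met exactly: on the hard instances of the min-sum problem, the constant labeling $*$ costs only $\alpha n+\eta$. Can one problem have a complexity strictly between $\log^*n$ and $n$ for a whole interval of ratios?
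\item Is it decidable whether a bottleneck problem is in (A) or in (B)?
\end{enumerate}

\begin{thebibliography}{BKM{\etalchar{+}}26}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[ABK11]{ABK}
S.~Almagor, U.~Boker, and O.~Kupferman.
What's decidable about weighted automata?
In \emph{ATVA}, 2011.

\bibitem[BBC+19]{BBCORS}
A.~Balliu, S.~Brandt, Y.-J. Chang, D.~Olivetti, M.~Rabie, and J.~Suomela.
The distributed complexity of locally checkable problems on paths is decidable.
In \emph{PODC}, 2019.

\bibitem[BKM+26]{BKMSS}
T.~Boudier, F.~Kuhn, A.~Modanese, R.~Stimpert, and J.~Suomela.
Classification of local optimization problems in directed cycles.
arXiv:2602.13046, 2026.

\bibitem[CHW08]{CHW}
A.~Czygrinow, M.~Ha\'n\'ckowiak, and W.~Wawrzyniak.
Fast distributed approximations in planar graphs.
In \emph{DISC}, 2008.

\bibitem[CKP19]{CKP}
Y.-J. Chang, T.~Kopelowitz, and S.~Pettie.
An exponential separation between randomized and deterministic complexity in the LOCAL model.
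\emph{SIAM J. Comput.}, 48(1), 2019.

\bibitem[CP19]{CP}
Y.-J. Chang and S.~Pettie.
A time hierarchy theorem for the LOCAL model.
\emph{SIAM J. Comput.}, 48(1), 2019.

\bibitem[CV86]{CV}
R.~Cole and U.~Vishkin.
Deterministic coin tossing with applications to optimal parallel list ranking.
\emph{Information and Control}, 70(1), 1986.

\bibitem[GHK18]{GHK}
M.~Ghaffari, D.~G. Harris, and F.~Kuhn.
On derandomizing local distributed algorithms.
In \emph{FOCS}, 2018.

\bibitem[GR21]{GR}
J.~Greb\'ik and V.~Rozho\v{n}.
Classification of local problems on paths from the perspective of descriptive combinatorics.
arXiv:2103.14112, 2021.

\bibitem[GRS90]{GRS}
R.~L. Graham, B.~L. Rothschild, and J.~H. Spencer.
\emph{Ramsey Theory}. Wiley, second edition, 1990.

\bibitem[Kro94]{Krob}
D.~Krob.
The equality problem for rational series with multiplicities in the tropical semiring is undecidable.
\emph{Internat. J. Algebra Comput.}, 4(3), 1994.

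\bibitem[Lin92]{Linial}
N.~Linial.
Locality in distributed graph algorithms.
\emph{SIAM J. Comput.}, 21(1), 1992.

\bibitem[Min67]{Minsky}
M.~Minsky.
\emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem[NP26]{NP}
A.~Nir and D.~Peleg.
Distributed near-equitable coloring in the LOCAL model.
arXiv:2609.26190, 2026.

\bibitem[NS95]{NS}
M.~Naor and L.~Stockmeyer.
What can be computed locally?
\emph{SIAM J. Comput.}, 24(6), 1995.

\bibitem[Pre26]{Trees}
Constant-time solvability of locally checkable problems on trees is undecidable, and so is the solvability of synchronous Byzantine tasks with five processes.
Preprint, arXiv:2612.12370, 2026.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:ramsey}}\label{app:ramsey}

We use Ramsey's theorem to extract a rule that ignores identifiers. If this rule fails, it fails on an input with a short period, and repeating that period defeats the original algorithm.

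Let $\fA$ be a deterministic algorithm for $N$-cycles with $T\le c_0\log^*N$ rounds. Put
\[
h=2T+1,\qquad P=g|\Sigma|^h,\qquad s=DhP,
\]
where $D$ is a large integer constant. We choose first $D$, then $c_0$, and then the lower bound on $N$.

\paragraph{A rule without identifiers}
Take a set of $h$ identifiers and write them in increasing order into a view. Then $\fA$ induces a map $\Sigma^h\to\Gamma$, which we call the \emph{color} of the set. There are $g^{|\Sigma|^h}$ colors. By Ramsey's theorem there is $R$ such that any $R$ identifiers include $s$ whose $h$-element subsets all have one color. By the standard bounds \cite{GRS}, we can take $R$ to be at most a tower of twos of height $O(h)$.

Thus, if $c_0$ is small and $N$ is large, then $R$, $s$ and the number of colors are at most $N^{1/3}$. Removing homogeneous sets of size $s$ from $\{1,\dots,N^3\}$ one after another, we find at least $(N^3-R)/s$ disjoint ones. At least $N$ of them have the same color $\phi$. We show that the $T$-round algorithm that applies $\phi$ to the inputs in the view is correct on cycles of every length.

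\paragraph{A counterexample with a short period}
Suppose that it fails on an instance with an optimal labeling $\mu$. For a bottleneck problem put $\theta=\val(\mu)$. Assign to each node $v$ the pair $\xi_v$ formed by the inputs in its view and by $\mu(v)$. There are at most $P$ such pairs. The costs of the edge $(v,v+1)$ under $\phi$ and under $\mu$ are determined by $(\xi_v,\xi_{v+1})$.

Split the closed walk $(\xi_v)$ into simple cycles. A suitable one gives a word $u$ of length $\ell\le P$ and a closed walk in $H$ that reads $u$, with the following properties. For a bottleneck problem the walk lies in $H_\theta$. Moreover, if $\lambda$ is the periodic labeling that $\phi$ produces on $\cdots uuu\cdots$, then one of these cases occurs:
\begin{enumerate}
\item[(i)] some edge has infinite cost under $\lambda$, or the problem is a bottleneck problem and some edge has cost greater than $\beta\theta$;
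\item[(ii)] the problem is a sum problem, $\lambda$ is feasible, and its cost per period is at least $\beta V+1$, where $V$ is the cost of the closed walk.
\end{enumerate}

\paragraph{Back to the original algorithm}
Put $k=\lfloor(N-K)/\ell\rfloor\ge N/(2P)$. By Claim~\ref{cl:padding}, there is an $N$-cycle $u^kw$ with $|w|=O(P)$ that has a feasible labeling of value at most $\theta$ in the bottleneck case, and at most $kV+O(P)$ in the sum case. Divide it into arcs of $s$ nodes and possibly one shorter arc. Give each arc increasing identifiers from its own homogeneous set of color $\phi$.

Call an edge \emph{exceptional} if the view of one of its ends is not contained in a single arc, or contains a letter outside $u^k$. At both ends of every other edge, $\fA$ agrees with $\lambda$. The number of exceptional edges is $O(hN/s+h+P)$. Since $s=DhP\le N^{1/3}$, this is $O(k/D)$, with a constant independent of $D$. In the same way $P=O(k/D)$.

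In case (i), the offending edge has $k$ copies in $u^k$. If $D$ is large, one of them is not exceptional, and $\fA$ fails. In case (ii), the output of $\fA$ is infeasible or has value at least $k(\beta V+1)-O(k/D)$. But an $\alpha$-approximation has value at most $k\beta V+O(k/D)$. If $D$ is large, $\fA$ fails again. This contradiction proves Theorem~\ref{thm:ramsey}. \qed

\end{document}
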